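\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Fisher-KPP propagation in the presence of a fluctuating line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Berestycki, Roquejoffre and Rossi found the condition under which a line with constant diffusion, transport and reaction speeds up a Fisher-KPP invasion in the plane. We extend the three parts of their theorem (Liouville property, existence of spreading speeds, threshold for enhancement) to lines whose coefficients are stationary ergodic in time and space, with a time-dependent reaction in the field. We then show that the threshold cannot be obtained by averaging. For constant exchange rates, fluctuations in time strictly lower it, unless they cancel in one explicit combination. We compute the second-order shift for weak periodic or mixing fluctuations. When long favourable spells are not exponentially rare, we find the threshold exactly.
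\end{abstract}

\section{Introduction}

The road-field model of Berestycki, Roquejoffre and Rossi \cite{BRR2} couples a population of density $v$ in the half-plane $\Omega=\R\times(0,+\infty)$, the field, with a population of density $u$ on its boundary, the road. In \cite{BRR3} the same authors added transport and reaction on the road, having rivers in mind among other examples. The flow of a river changes with tides and floods, and growth rates change with the seasons. This paper determines how such changes affect the invasion. The system is
\begin{equation}\label{sys}
\begin{cases}
\partial_t u-D\partial_{xx}u+q\partial_x u=\nu v|_{y=0}-\mu u+g(t,x,u) & x\in\R\\
\partial_t v-d\Delta v=f(t,v) & (x,y)\in\Omega\\
-d\partial_y v|_{y=0}=\mu u-\nu v|_{y=0} & x\in\R,
\end{cases}
\end{equation}
where $d>0$ is constant and $D,q,\mu,\nu$ are functions of $(t,x)$.

Suppose first that nothing depends on $(t,x)$. The main theorem of \cite{BRR3} then gives a unique positive bounded steady state, which invades with speeds $w_*^\pm\geq c_K=2\sqrt{df'(0)}$ to the right and to the left. Moreover, $w_*^\pm=c_K$ if and only if
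\begin{equation}\label{BRR}
\frac Dd\leq2-\frac{g'(0)}{f'(0)}\mp\frac q{\sqrt{df'(0)}}.
\end{equation}
For $q=g=0$, Giletti, Monsaingeon and Zhou \cite{GMZ} proved that the threshold $D=2d$ persists when $\mu,\nu$ are periodic in $x$, and Zhang \cite{Zhang} obtained the speed in a spatially periodic field. The other directions of propagation are studied in \cite{BRR4,HL}. In these works the medium does not depend on time, and we know of no result on the threshold when it does.

We make the following hypotheses. The functions $D,q,\mu,\nu$ are bounded and Lipschitz continuous, and $D,\mu,\nu$ have positive infimum. The functions $f(t,s)$, $g(t,x,s)$ are $C^1$ in $s\geq0$ and vanish at $s=0$. For $s$ in bounded sets, $\partial_sf$ and $\partial_sg$ are bounded, uniformly continuous, and Lipschitz continuous in $(t,x)$. As in \cite{BRR3},
\begin{gather}
\inf_t f(t,s)>0\ \text{ for }0<s<1,\qquad \sup_t f(t,s)<0\ \text{ for }s>1,\qquad \exists S>0,\ g(\cdot,\cdot,S)\leq0,\label{hyp1}\\
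s\mapsto f(t,s)/s\quad\text{and}\quad s\mapsto g(t,x,s)/s\quad\text{are nonincreasing}.\label{hyp2}
\end{gather}
To keep solutions bounded we also require that
\begin{equation}\label{hyp3}
\mu/\nu\text{ is constant,}\qquad\text{or}\qquad\lim_{s\to+\infty}\sup_t f(t,s)/s=-\infty.
\end{equation}

The medium is random. We are given a probability space with an ergodic, measure preserving action $(\tau_z)$ of the translations $z=(t,x)\in\R^2$. A random function is called {\em stationary} if composing it with $\tau_z$ amounts to translating it by $z$; the word is only used in this sense. We assume that $D,q,\mu,\nu,f,g$ are stationary and that all the bounds above are deterministic. Constant, periodic and almost periodic media are particular cases. Expectations are denoted by $\E$ or by a bar, and we set
$$r(t):=\partial_sf(t,0),\qquad\gamma(t,x):=\partial_sg(t,x,0),\qquad c_K:=2\sqrt{d\bar r},\qquad\lambda:=\sqrt{\bar r/d}.$$
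Thus $c_K$ is the invasion speed in the absence of the road.

Let $(U,V)$ be the solution given by Theorem \ref{thm:main}(i) below. Following \cite{BRR3}, we call $w_*^\pm$ the {\em asymptotic speeds of spreading} if every solution with a continuous, nonnegative, compactly supported initial datum $(u_0,v_0)\not\equiv(0,0)$ satisfies, for all $\e,R>0$,
$$\lim_{t\to+\infty}\ \sup_{\substack{x/t\notin[-w_*^--\e,\,w_*^++\e]\\ y\geq0}}|(u,v)|=0,\qquad
\lim_{t\to+\infty}\ \sup_{\substack{x/t\in[-w_*^-+\e,\,w_*^+-\e]\\ 0\leq y\leq R}}|(u,v)-(U,V)|=0.$$

\subsection{Statement of the main results}

For $\alpha\in\R$, define
$$W_\alpha:=(D-d)\alpha^2+q\alpha+\gamma-r,\qquad W^\pm:=W_{\pm\lambda}.$$
Since
$$\frac{\ol{W^\pm}}{\bar r}=\frac{\bar D}d-2+\frac{\bar\gamma}{\bar r}\pm\frac{\bar q}{\sqrt{d\bar r}},$$
the inequality $\ol{W^\pm}\leq0$ is condition \eqref{BRR} for the averaged coefficients. The correct condition involves the linear system
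\begin{equation}\label{tilt}
\begin{cases}
\partial_t\phi-D\partial_{xx}\phi+(q+2\alpha D)\partial_x\phi+(h-W_\alpha)\phi=\nu\Phi|_{y=0}-\mu\phi\\
\partial_t\Phi-d\Delta\Phi+2d\alpha\,\partial_x\Phi+\delta\Phi=0\\
-d\partial_y\Phi|_{y=0}=\mu\phi-\nu\Phi|_{y=0}
\end{cases}
\end{equation}
and the following generalised principal eigenvalues, in which the spectral parameter $h$ acts on the road only:
\begin{equation}\label{Theta}
\Theta^\pm:=\sup_{\delta>0}\,\inf\big\{h:\ \text{\eqref{tilt} with $\alpha=\pm\lambda$ has a positive stationary supersolution}\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
The following statements hold almost surely.
\begin{enumerate}[(i)]
\item {\em(Liouville-type result).} System \eqref{sys} has a unique solution $(U,V)$ that is defined for all $t\in\R$, is bounded and has positive infimum. It is stationary.
\item {\em(Spreading).} System \eqref{sys} has deterministic asymptotic speeds of spreading $w_*^\pm\geq c_K$.
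\item {\em(Spreading velocity).} The numbers $\Theta^\pm$ are finite, and $w_*^\pm=c_K$ if and only if $\Theta^\pm\leq0$.
\end{enumerate}
\end{theorem}

No mixing is assumed. The use of subadditivity for KPP fronts in random media goes back to G\"artner and Freidlin \cite{GF}. For scalar equations, see \cite{NX,ZZ} for space-time media and \cite{BN} for generalised eigenvalues.

As $c_K$ only depends on the mean of $r$, one may expect that $\Theta^\pm=\ol{W^\pm}$. The next result shows that this fails in every nontrivial time-dependent medium with constant exchange rates.

\begin{theorem}\label{thm:average}
Assume that $D$ and $q$ do not depend on $x$.
\begin{enumerate}[(i)]
\item For any $\mu(t,x)$ and $\nu(t,x)$, there holds $\essinf W^\pm\leq\Theta^\pm\leq\esssup W^\pm$.
\item If $\mu,\nu$ are constant, then $\Theta^\pm\geq\ol{W^\pm}$, with equality if and only if $W^\pm$ is constant.
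\item If $\mu,\nu$ are constant, then $w_*^\pm$ is at least the corresponding speed for the constant coefficients $\bar D,\bar q,\bar\gamma,\bar r$. It is strictly larger if $w_*^\pm>c_K$ and no $W_\alpha$ with $\pm\alpha>0$ is constant.
\end{enumerate}
\end{theorem}

By (i), $\Theta^\pm=W^\pm$ whenever $D,q,\gamma,r$ are constant. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.2]{BRR3}, and \eqref{BRR} remains the exact condition for arbitrary ergodic exchange rates $\mu(t,x),\nu(t,x)$, which extends the threshold of \cite{GMZ}. The inequality in (ii) can fail if $q$ depends on $x$ (Remark \ref{rem:x}). For parabolic operators in bounded domains, the comparison with the time-averaged problem is due to Hutson, Shen and Vickers \cite{HSV}. The difficulty in (ii) is that the population at the threshold is not confined near the road, so that a strict gain has to survive the limit $\delta\to0$ in \eqref{Theta}.

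Finally, we compute the shift of the threshold when $\mu,\nu$ are constant and no coefficient depends on $x$. In that case $\Theta^\pm=\Theta[W^\pm]$, for a functional $\Theta[\cdot]$ that depends only on $d,\mu,\nu$ and commutes with the addition of constants. Let $\xi(t)$ be a bounded, Lipschitz, stationary ergodic process with zero mean. Let $\sigma$ be its spectral measure, so that $\E[\xi(0)\xi(t)]=\int e^{i\omega t}d\sigma(\omega)$, and put
$$\Psi(p):=p+\frac{\mu\sqrt{dp}}{\nu+\sqrt{dp}},\qquad \kappa:=\int_{\R\setminus\{0\}}\re\frac1{\Psi(i\omega)}\,d\sigma(\omega)\in[0,+\infty].$$
We write $\F_t$ for the $\sigma$-algebra generated by $(\xi(s))_{s\leq t}$. The uniform mixing coefficient $\varphi(s)$ is the supremum of $\|\E[Y|\F_0]-\E Y\|_\infty$ over the functions $Y$ of $(\xi(t))_{t\geq s}$ with $|Y|\leq1$.

\begin{theorem}\label{thm:limits}
In this setting the following hold.
\begin{enumerate}[(i)]
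\item For every $\xi$, $\ \liminf_{\e\to0^+}\e^{-2}\Theta[\e\xi]\geq\kappa$.
\item Suppose that $\xi$ is almost periodic with a bounded primitive (for instance, periodic), or that $\int_1^\infty\varphi(s)s^{-1/2}ds<\infty$. Then $\kappa$ is finite and
$$\Theta[\e\xi]=\kappa\e^2+o(\e^2)\qquad\text{as }\e\to0^+.$$
\item Suppose that, for every $\eta>0$,
$$\limsup_{L\to+\infty}\frac1L\log\PP\big(\xi\geq\esssup\xi-\eta\ \text{ on }[0,L]\big)=0.$$
Then $\Theta[\e\xi]=\e\esssup\xi$ for all $\e>0$.
\end{enumerate}
\end{theorem}

It follows from (iii) that the expansion in (ii) can fail even if the covariance of $\xi$ decays faster than any power (Remark \ref{rem:spells}).

Theorem \ref{thm:limits} rests on a scalar equation which is a continuous-time version of the disordered pinning model \cite{Gia}, with return exponent $1/2$. Several of our statements have predecessors for that model. The analogue of Theorem \ref{thm:average}(ii) for independent disorder is due to Alexander and Sidoravicius \cite{AS}. The discrete counterpart of $\kappa$ governs the annealed critical curve for correlated Gaussian disorder, see \cite{Poi,BP}. Theorem \ref{thm:limits}(iii) transposes a result of Berger \cite{Ber}, see also \cite{BL}, and we prove it by the rare-stretch argument used there.

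\subsection{Biological interpretation}

Consider a tidal flow $q=\bar q+q_1\cos\omega t$, all other coefficients being constant. By Theorem~\ref{thm:limits}, the critical value of $D/d$ is
$$2-\frac{g'(0)}{f'(0)}\mp\frac{\bar q}{\sqrt{df'(0)}}-\frac{q_1^2}{2d}\,\re\frac1{\Psi(i\omega)}+o(q_1^2).$$
The tide produces no net transport, yet it favours the invasion both upstream and downstream. The field acts as a reservoir: individuals that have been carried forward can wait there while the flow is reversed. Accordingly the exchange rates, which are absent from \eqref{BRR}, appear in the correction.

Fluctuations in the field have a similar effect. In the model of \cite{BRR2}, where $q=g=0$, any nonconstant growth rate $r(t)$ moves the critical diffusivity from $2d$ to a value in $[d(1+\essinf r/\bar r),2d)$. Lastly, if the flow is the only fluctuating coefficient and long floods are not exponentially rare, the threshold is given by \eqref{BRR} with the extreme value of $q$. The mean flow then plays no role.

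\subsection{Organization of the paper}

Section \ref{sec:ltb} contains a Harnack inequality and a quantitative form of the hair-trigger effect. The Liouville-type result is proved in Section \ref{sec:Liouville}, and the rest of Theorem \ref{thm:main} in Section \ref{sec:prop}. Sections \ref{sec:average} and \ref{sec:limits} contain the proofs of Theorems \ref{thm:average} and \ref{thm:limits}.

\section{Long time behaviour}\label{sec:ltb}

Randomness plays no role in this section and the next. Constants depend only on the bounds in the hypotheses, so that each estimate can be centred at any point $(t,x)$. We regard $u(t,x)$ as located at $(x,0)$, and we set $Q_R:=[-R,R]\times[0,R]$ and $\Lambda:=1+\sup\mu/\nu$.

The Cauchy problem is solved by monotone iteration as in \cite{BRR2,BRR3}. The comparison principle of those papers also carries over: a subsolution bounded from above and a supersolution bounded from below that are ordered initially remain ordered. Indeed, for large $C$, the pair $e^{Ct}(1+x^2,\Lambda(1+x^2)+y^2)$ is a strict supersolution of the linear cooperative system satisfied by their difference, and it can be used as a penalisation. If the two pairs touch at some positive time, the strong maximum principle and the Hopf lemma show that they coincide up to that time.

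System \eqref{sys} has a bounded supersolution $(U^*,V^*(y))$ with positive infimum. If $\mu/\nu$ is constant, take $M(1,\mu/\nu)$ with $M$ large. In the other case of \eqref{hyp3}, take $M(1,\eta(1+e^{-by}))$ with $2\eta\sup\nu\leq\inf\mu$, $db\eta\geq\sup\mu$ and $M$ large. By \eqref{hyp2}, larger multiples are supersolutions too. Hence solutions with bounded data are bounded.

We shall often use the linearised system
\begin{equation}\label{lin}
\text{\eqref{sys} with}\quad f=r(t)v,\quad g=\gamma(t,x)u.
\end{equation}

\begin{lemma}\label{lem:pos}
Given $R\geq2$ and $M>0$, there is $c>0$ with the following property. Let $(u,v)\geq0$ be a supersolution, for $t\geq0$, of \eqref{sys} with $f=-Mv$, $g=-Mu$, and let $\rho\in(0,1]$. Suppose that $u(0,\cdot)\geq1$ on an interval of length $\rho$ in $Q_R$, or that $v(0,\cdot)\geq1$ on a disc of diameter $\rho$ in $Q_R$. Then $u,v\geq c\rho^2$ in $[1,R]\times Q_R$.
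\end{lemma}

\begin{proof}
The function $u$ is a supersolution of a scalar equation on $\R$ with source $\nu v|_{y=0}$. As $D$ is Lipschitz, the fundamental solution of this equation has a Gaussian lower bound \cite{Aro}. The function $v$ is a supersolution of a constant coefficient problem with the Robin condition $-d\partial_yv+(\sup\nu)v\geq\mu u$, whose kernel is positive up to the boundary. Thus the component to which the hypothesis applies is at least $c\rho^2$ in $[1/2,R]\times Q_R$. Duhamel's formula gives the bound for the other one.
\end{proof}

\begin{lemma}\label{lem:Harnack}
For $R\geq2$ there is $C$ such that every nonnegative solution of \eqref{lin} for $t\geq-1$ satisfies
$$\max_{\{0\}\times Q_R}\max(u,v)\leq C\min_{[1,R]\times Q_R}\min(u,v).$$
\end{lemma}

\begin{proof}
In $[-1,0]\times Q_{R+1}$, let $\rho:=\min(\sqrt{t+1},\,R+1-|x|,\,R+1-y)$, and let $N$ be the larger of the maxima of $\rho^2u$ and $\rho^2v$. The left-hand side is at most $N$. Suppose that $N>0$, and let $\rho_0$ be the value of $\rho$ at a point where $N$ is attained. In the backward parabolic cylinder of radius $\rho_0/2$ at this point, $u,v\leq4N/\rho_0^2$. Rescale the cylinder to unit size, which only reduces the lower order coefficients. The H\"older estimates for scalar equations, in the interior or with bounded Neumann data \cite{LSU}, show that the component realising $N$ exceeds $N/(2\rho_0^2)$ on an interval or a disc of diameter $c\rho_0$. We conclude by Lemma \ref{lem:pos}.
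\end{proof}

\begin{lemma}\label{lem:hair}
There are $\eta_0,c_0,C_0>0$ such that, if $b\geq0$ and a nonnegative solution of \eqref{sys} satisfies $u(0,\cdot)\geq e^{-b}$ on $[-1,1]$, then
$$u(t,x),\,v(t,x,y)\geq\eta_0\qquad\text{for }|x|+y\leq c_0t-C_0(1+b).$$
\end{lemma}

\begin{proof}
Decreasing the datum, we can assume that the solution lies below a fixed multiple of $(U^*,V^*)$. Then Lemma \ref{lem:pos} applies with a fixed $M$. By \eqref{hyp1} and \eqref{hyp2}, there is $r_0>0$ with $f(t,s)\geq r_0s$ for $s\leq1/2$. Take a disc $B\Subset\Omega$ in which the principal Dirichlet eigenvalue of $-d\Delta$ is less than $r_0/2$, and let $\varphi_B$ be the eigenfunction with maximum $1/2$. For any $\eta>0$, $\min(\eta e^{r_0t/2},1)\varphi_B$ is a subsolution of the field equation in $B$. Since $v(1,\cdot)\geq ce^{-b}$ in $B$, we get $v\geq\varphi_B$ for $t\geq C(1+b)$.

Call a translate $B'\subset\Omega$ of $B$ occupied if $v\geq\varphi_{B'}$ there. An occupied disc remains occupied. One unit of time later, the solution is bounded below by a fixed constant in a fixed neighbourhood of that disc. This follows from Lemma \ref{lem:pos} near the road, and from the Dirichlet heat kernel of a larger disc away from it. By the previous argument, the translates of $B'$ by vectors of length at most $1$ that lie in $\Omega$ become occupied after a fixed time. The lemma follows by iteration.
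\end{proof}

\section{Liouville-type result for entire solutions}\label{sec:Liouville}

Any sequence of translates of the coefficients has a subsequence that converges locally uniformly. The limit satisfies the same deterministic hypotheses, and we call the corresponding system a {\em limit system}. The following proof applies to limit systems as well.

\begin{proof}[Proof of Theorem \ref{thm:main} part (i)]
The solutions starting from $(U^*,V^*)$ at time $-n$ decrease with $n$. Their limit is an entire solution, which is at least $\eta_0$ by Lemma \ref{lem:hair}.

Let $(U_i,V_i)$, $i=1,2$, be bounded entire solutions with positive infimum. We claim that $V_i\to1$ as $y\to+\infty$, uniformly in $(t,x)$. Indeed, a limit of translates of $V_i$ with $y_n\to+\infty$ is a bounded entire solution, with positive infimum, of a limit field equation in the whole plane. Compare it with space-independent solutions started at times tending to $-\infty$. By \eqref{hyp1} and \eqref{hyp2}, it equals $1$.

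Let $\theta$ be the larger of $\sup U_1/U_2$ and $\sup V_1/V_2$, and suppose that $\theta>1$. By the claim, $\theta$ is approached along points $(t_n,x_n,y_n)$ with $y_n$ bounded. Translating by $(t_n,x_n)$, we obtain solutions $(\tilde U_i,\tilde V_i)$ of a limit system such that $\theta(\tilde U_2,\tilde V_2)$ touches $(\tilde U_1,\tilde V_1)$ from above at time $0$. The former pair is a supersolution by \eqref{hyp2}, so the two coincide for $t\leq0$. Letting $y\to+\infty$ gives $\theta=1$, a contradiction. Thus $\theta\leq1$, and uniqueness follows by symmetry. Stationarity is a consequence of uniqueness.
\end{proof}

By Lemma \ref{lem:hair}, a positive solution that does not depend on time has positive infimum. So we recover the Liouville-type result of \cite{BRR3}.

\section{Propagation}\label{sec:prop}

Explicit exponential solutions are no longer available. We replace them by the growth rate of \eqref{lin} along rays, show that this rate determines the speeds, and then relate it to $\Theta^\pm$. Statements about $w_*^-$ follow from those about $w_*^+$ by the reflection $x\mapsto-x$.

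\subsection{Exponential growth rates}

Fix a smooth function $\chi\not\equiv0$ supported in $[-1,1]$, with $0\leq\chi\leq1$. For $z'=(s,x')$, let $(p_{z'},P_{z'})$ be the solution of \eqref{lin} equal to $(\chi(\cdot-x'),0)$ at time $s$. For $z=(t,x)$ with $t\geq s+1$, put
$$a(z',z):=\log\min_{[x-1,x+1]}p_{z'}(t,\cdot).$$
By comparison, $a(z'',z)\geq a(z'',z')+a(z',z)$.

Write $T=t-s$ and $X=x-x'$. For $C$ large, $e^{|\alpha|-\alpha X+C(1+\alpha^2)T}(1,\Lambda)$ is a supersolution of \eqref{lin} for every $\alpha\in\R$. Optimising in $\alpha$ gives
\begin{equation}\label{gauss}
p_{z'},\,P_{z'}\leq\exp\Big(C(1+T)-\frac{X^2}{C(1+T)}\Big)\qquad\text{for }T\geq0.
\end{equation}
Together with Lemma \ref{lem:pos}, applied on $\lfloor T\rfloor$ equal steps, this yields
\begin{equation}\label{abound}
|a(z',z)|\leq C_MT\qquad\text{if }T\geq1,\ |X|\leq MT.
\end{equation}
Note also that $t^{-1}\int_0^tr\to\bar r$ as $t\to\pm\infty$. Indeed $r$ does not depend on $x$, so its Birkhoff limits are invariant under all translations.

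\begin{proposition}\label{pro:shape}
Let $z_c:=(1,c)$. There is a deterministic concave function $\ell$ such that, almost surely and locally uniformly in $c\in\R$,
$$\lim_{t\to+\infty}\frac{a(0,tz_c)}t=\lim_{t\to+\infty}\frac{a(-tz_c,0)}t=\ell(c).$$
Moreover, $\bar r-c^2/(4d)\leq\ell(c)\leq C-c^2/C$.
\end{proposition}

\begin{proof}
Fix $c$. By Kingman's theorem \cite{Kin}, $L(z):=\lim_n a(z,z+nz_c)/n$ exists almost surely and in $L^1$, for each $z$. If the time component of $z$ is at least $1$, then for a fixed large integer $j$,
$$a(0,(n+j)z_c)\geq a(0,z)+a(z,z+nz_c)+a(z+nz_c,(n+j)z_c).$$
The first and last terms on the right are bounded, whence $L(0)\geq L(z)$. These variables have the same law, so they are equal. Such points $z$ generate $\R^2$, and by ergodicity $L(0)$ is a constant $\ell(c)$. The sequence $a(-nz_c,0)/n$ also converges by Kingman's theorem. Its limit is the same, because $a(-nz_c,0)$ has the law of $a(0,nz_c)$.

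The function $z\mapsto\E a(0,z)$ is superadditive. Thus $\ell$ is midpoint concave and, being locally bounded, it is concave and continuous. Let $|c|,|c'|\leq M$ and $|c-c'|\leq\eta<1$, and set $n_\pm=\lfloor(1\pm\eta)t\rfloor$. By \eqref{abound}, for $t$ large and with $C$ depending on $M$,
$$a(0,n_-z_{c'})-C\eta t\leq a(0,tz_c)\leq a(0,n_+z_{c'})+C\eta t.$$
Taking $c'$ in a finite set of rationals and then letting $\eta\to0$, we get the locally uniform convergence. The backward limit is treated in the same way.

The upper bound for $\ell$ comes from \eqref{gauss}. For the lower bound, $P_0(1,\cdot)$ is bounded below on the unit disc centred at $(0,2)$. The Dirichlet heat kernel of $\Omega$ then gives $P_0(t-1,\cdot)\geq e^{(\bar r-c^2/4d)t+o(t)}$ on the unit disc centred at $(ct,2)$, and we apply Lemma \ref{lem:pos}.
\end{proof}

The function $\ell$ is therefore positive exactly on an interval, which we denote by $(-w_*^-,w_*^+)$, and $w_*^\pm\geq c_K$. Define
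$$Z_\alpha(t,x):=\exp\Big(-\alpha x+d\alpha^2t+\int_0^tr\Big).$$
A pair $(\phi,\Phi)$ solves \eqref{tilt} with $h=\delta$ if and only if $e^{\delta t}Z_\alpha\,(\phi,\Phi)$ solves \eqref{lin}, and the same holds for supersolutions. We consider pairs $(\alpha,\beta)$ such that
\begin{equation}\label{support}
\forall c\in\R,\qquad\ell(c)+\alpha c\leq d\alpha^2+\bar r+\beta.
\end{equation}
Taking $c=2d\alpha$ shows that necessarily $\beta\geq0$.

\begin{lemma}\label{lem:upper}
Assume \eqref{support} and let $\delta>\beta$. Almost surely there is $C$ such that, for all $z=(t,x)$ with $t\geq0$,
$$\frac{p_0(z)}{Z_\alpha(z)}+Z_\alpha(-z)\,p_{-z}(0,0)\leq\frac{Ce^{\delta t}}{1+x^2}.$$
\end{lemma}

\begin{proof}
If $M$ is large and $|x|\geq M(1+t)$, both terms are at most $e^{-|x|}$ by \eqref{gauss}. Suppose that $|x|\leq M(1+t)$ and $t\geq1$. Lemma \ref{lem:Harnack} gives $p_0(z)\leq Ce^{a(0,(t+1,x))}$ and $p_{-z}(0,0)\leq Ce^{a(-z,(1,0))}$. By Proposition \ref{pro:shape} and \eqref{support}, both terms are then at most $e^{\beta t+o(t)}$, uniformly in $x$.
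\end{proof}

\subsection{Spreading}\label{sec:spreading}

\begin{proof}[Proof of Theorem \ref{thm:main} part (ii)]
Step 1. {\em Upper bound for the speed.}\\
Let $-\alpha<0$ be the slope of a supporting line of $\ell$ at $w_*^+$. Then \eqref{support} holds with
\begin{equation}\label{beta}
\beta=\alpha w_*^+-d\alpha^2-\bar r.
\end{equation}
For $\delta>\beta$, Lemma \ref{lem:upper} gives $p_0\leq Ce^{\delta t}Z_\alpha$. Comparison in the scalar Robin problem for the field then gives $P_0\leq\Lambda Ce^{\delta t}Z_\alpha$. Now
$$e^{\delta t}Z_\alpha=e^{-\alpha(x-w_*^+t)+(\delta-\beta)t+o(t)}.$$
Choosing $\delta<\beta+\alpha\e$, we see that $(p_0,P_0)\to0$ uniformly for $x\geq(w_*^++\e)t$ and $y\geq0$. By stationarity the same is true of $(p_{z'},P_{z'})$ with $z'=(-1,0)$. This pair is positive at time $0$, and its multiples are supersolutions of \eqref{sys} by \eqref{hyp2}. One of them lies above $(u,v)$.

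\medskip
Step 2. {\em The solution is not exponentially small along slower rays.}\\
Let $c\in(-w_*^-,w_*^+)$ be rational. For an integer $T\geq1$, set
$$X_n:=a(nTz_c,(n+1)Tz_c)-1,\qquad b_n:=\log\min_{|x-cnT|\leq1}u(nT,x).$$
By Birkhoff's theorem, the averages of the $X_n$ converge to $Y_T-1$, where $Y_T$ is a conditional expectation of $a(0,Tz_c)$. Hence $Y_T/T\to\ell(c)>0$ in $L^1$ as $T\to\infty$. Almost surely, we can thus choose $T$ with $Y_T>1$.

By \eqref{gauss} and the uniform continuity of $\partial_sf$ and $\partial_sg$, there is $\theta_T>0$ such that, for $0<\theta\leq\theta_T$ and any $z'=(s,x')$, the pair $\theta e^{-(t-s)/T}(p_{z'},P_{z'})$ is a subsolution of \eqref{sys} for $s\leq t\leq s+T$. Therefore $b_{n+1}\geq\min(b_n,\log\theta_T)+X_n$. As $b_1$ is finite, induction gives
$$b_n\geq\min(b_1,\log\theta_T)+\min_{1\leq j<n}(X_j+\dots+X_{n-1})\geq-o(n).$$
The last inequality holds because $X_1+\dots+X_n=(Y_T-1)n+o(n)$.

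\medskip
Step 3. {\em Convergence behind the front.}\\
Let $t_j\to+\infty$ and $x_j/t_j\to c'\in(-w_*^-,w_*^+)$. Take $\eta>0$ small and a rational $c\in(-w_*^-,w_*^+)$ with $|(1-\eta)c-c'|<c_0\eta/2$. Apply Lemma \ref{lem:hair} from the point $nTz_c$, where $n=\lfloor(1-\eta)t_j/T\rfloor$. By Step 2, the translates of $(u,v)$ by $(t_j,x_j)$ are at least $\eta_0$ on any given compact set, for $j$ large. Along a subsequence, these translates and those of $(U,V)$ converge to bounded entire solutions, with positive infimum, of one and the same limit system. The two limits coincide by Section \ref{sec:Liouville}. Since the sequence $(t_j,x_j)$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Spreading velocity}

\begin{lemma}\label{lem:stat}
Assume \eqref{support} and let $\delta>\beta$. Then \eqref{tilt} with $h=\delta$ has a positive stationary supersolution $(\phi,\Phi)$ such that the oscillation of $\log\phi$ on any compact set has finite expectation. If the coefficients do not depend on $x$, neither does $\phi$.
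\end{lemma}

\begin{proof}
With $z'=(s,x')$, define
$$(\phi,\Phi)(t,x,y):=\int_{\{s<t\}}\frac{e^{\delta s}Z_\alpha(z')}{e^{\delta t}Z_\alpha(t,x)}\,(p_{z'},P_{z'})(t,x,y)\,dz'.$$
This pair is stationary, and it is independent of $x$ if the coefficients are. By Lemma \ref{lem:upper}, used with a smaller $\delta$, $\phi$ is almost surely finite at the origin, hence on $\mathbb Z^2$.

The contribution of $t-2<s<t$ is bounded by \eqref{gauss}. In the first component it is also bounded below by a positive constant, by Lemma \ref{lem:pos}. To the rest of the integral we apply Lemma \ref{lem:Harnack}. We find a deterministic $C_R$ such that
\begin{equation}\label{phiH}
\sup_{\{0\}\times Q_R}\max(\phi,\Phi)\leq C_R\inf_{[1,R]\times[-R,R]}\phi,
\end{equation}
and likewise around any other point. In particular $(\phi,\Phi)$ is locally bounded. By Duhamel's formula and parabolic estimates, it is a classical solution of \eqref{tilt} with $h=\delta$ and the additional source $\int\chi(x)e^{\alpha x}dx>0$ in the first equation.

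Let $\psi=\log\phi$. By \eqref{phiH}, $\psi(-R-1,0)-C\leq\psi(z)\leq\psi(R+1,0)+C$ for $|z|\leq R$. So it suffices to show that $\psi(R+1,0)-\psi(-R-1,0)$ is integrable. This is a difference of two variables with the same law, and it is bounded below. If both variables are truncated at $\pm N$, the difference has zero mean and the same lower bound. Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part (iii)]
We have $\ell(c_K)\geq0$, with equality if and only if $w_*^+=c_K$. Suppose that equality holds. A supporting line of $\ell$ at $c_K$ then touches the parabola $\bar r-c^2/(4d)$ from above, so its slope is $-\lambda$. Thus
\begin{equation}\label{equiv}
w_*^+=c_K\quad\Longrightarrow\quad\text{\eqref{support} holds with }(\alpha,\beta)=(\lambda,0).
\end{equation}
By Lemma \ref{lem:stat}, the infimum in \eqref{Theta} is at most $\delta$ for every $\delta>0$. This infimum is nonincreasing in $\delta$, and therefore $\Theta^+\leq0$.

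Conversely, let $\Theta^+\leq0$ and $\delta>0$. Then \eqref{tilt} with $\alpha=\lambda$ and $h=\delta$ has a positive stationary supersolution. By comparison, $p_0\leq Ce^{\delta t}Z_\lambda\phi$ for some random $C$, whence
$$a(0,nz_{c_K})\leq\delta n+o(n)+\log\phi(nz_{c_K}).$$
The law of the last term does not depend on $n$. Dividing by $n$ and passing to the limit in probability, we get $\ell(c_K)\leq\delta$. Hence $w_*^+=c_K$.

Any bounded, Lipschitz, stationary $\gamma$ is admissible, since one can take $g=\gamma s-s^2$. Adding a constant to $\gamma$ adds the same constant to $\Theta^+$. If this constant is large, the road equation alone gives $\ell(c_K)>0$, and so $\Theta^+>-\infty$. The supersolution $(1,\Lambda)$ shows that $\Theta^+<+\infty$.
\end{proof}

\section{Comparison with the averaged medium}\label{sec:average}

In this section $D$ and $q$ depend on $t$ only.

\begin{proof}[Proof of Theorem \ref{thm:average} part (i)]
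Adding constants to $\gamma$, we only need to show that $W^+\leq0$ implies $\ell(c_K)=0$, and that $W^+\geq\eta>0$ implies $\ell(c_K)>0$. The pair $(\phi,\Phi)=(p_0,P_0)/Z_\lambda$ solves \eqref{tilt} with $h=\delta=0$ and has Gaussian decay in space. For $\theta,b\geq0$, let
$$N(t):=(1+\theta)\int_\R\phi+\int_\Omega e^{-by}\Phi.$$
Integration by parts gives
$$N'=\int_\R\big((1+\theta)W^+-\theta\mu\big)\phi+\int_\R(\theta\nu-db)\Phi|_{y=0}+db^2\int_\Omega e^{-by}\Phi.$$
In particular the total mass $N_0$, which corresponds to $\theta=b=0$, satisfies
\begin{equation}\label{mass}
N_0'=\int_\R W^+\phi.
\end{equation}
If $W^+\leq0$, then $\int\phi$ is bounded. Thus $e^{a(0,tz_{c_K})}\leq CZ_\lambda(t,c_Kt)=e^{o(t)}$ and $\ell(c_K)=0$. If $W^+\geq\eta$, choose $\theta=\eta/(2\sup\mu)$ and $b=\theta\inf\nu/d$. Then $N$ grows exponentially, and so does $N_0\geq N/(1+\theta)$. If $\ell(c_K)$ were zero, \eqref{equiv}, Lemma \ref{lem:upper} and \eqref{mass} would give $N_0=O(e^{\delta t})$ for all $\delta>0$, a contradiction.
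\end{proof}

From now on $\mu$ and $\nu$ are constant, which allows us to eliminate the field. Set $\nu'=\nu/\sqrt d$ and
$$k(s):=\int_0^\infty\nu'e^{-\nu'l}\,\frac{l\,e^{-l^2/4s}}{2\sqrt\pi s^{3/2}}\,dl,\qquad\text{so that}\qquad\int_0^\infty e^{-ps}k(s)\,ds=\frac\nu{\nu+\sqrt{dp}}.$$
This is a probability density, and $k(s)\geq c(1+s)^{-3/2}$. Given $\alpha$ and $\delta>0$, define a measure in the variable $\zeta=(s,x')\in(0,+\infty)\times\R$ by
$$K(d\zeta):=\mu e^{-\delta s}k(s)\,\frac{e^{-(x'-2d\alpha s)^2/4ds}}{\sqrt{4\pi ds}}\,ds\,dx'.$$
Its mass is $\mu+\delta-\Psi(\delta)\leq\mu$. When $\phi$ has compact support, the Laplace and Fourier transforms show that the last two equations of \eqref{tilt} have a bounded solution, vanishing in the far past, with $\nu\Phi|_{y=0}=K*\phi$. By truncation and comparison, every positive supersolution defined for all times satisfies $\nu\Phi|_{y=0}\geq K*\phi$.

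Apply this to the supersolution of Lemma \ref{lem:stat}. With the notation $\Delta_\zeta\psi(z):=\psi(z-\zeta)-\psi(z)$ and $q_\alpha:=q+2\alpha D$, the function $\psi=\log\phi$ satisfies
\begin{equation}\label{HJ}
W_\alpha\leq\Psi(\delta)+\partial_t\psi-D\partial_{xx}\psi-D(\partial_x\psi)^2+q_\alpha\partial_x\psi-\int\big(e^{\Delta_\zeta\psi}-1\big)K(d\zeta).
\end{equation}
We test this inequality against a density and a flux, in the spirit of Donsker and Varadhan \cite{DV}. They are built from the operators
$$A\theta:=\partial_t\theta-\int\Delta_\zeta\theta\,K(d\zeta),\qquad A^*\theta:=-\partial_t\theta-\int\Delta_{-\zeta}\theta\,K(d\zeta),$$
which commute and are adjoint to each other on stationary functions.

\begin{lemma}\label{lem:key}
Assume \eqref{support} and let $\delta>\beta$. Let $\theta(t,x)$ be stationary and smooth, with deterministic bounds on $\theta$ and on each derivative. Then, for $0\leq\e\leq\e_0$,
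$$\Psi(\delta)\geq\ol{W_\alpha}+\e\,\E\big[W_\alpha(A+A^*)\theta\big]-\frac{\e^2}2\int\E\big[(\Delta_\zeta A^*\theta)^2\big]K(d\zeta)-C\e^3-C'\e^2.$$
Here $\e_0>0$ and $C$ depend only on $\mu$ and the bounds on $\theta$. The constant $C'$ does not depend on $\delta$, and $C'=0$ if the coefficients do not depend on $x$.
\end{lemma}

\begin{proof}
We begin with integrability. Since $D$ and $q_\alpha$ do not depend on $x$, Jensen's inequality shows that \eqref{HJ} is preserved when $\psi$ and $W_\alpha$ are mollified in $x$. This changes $W_\alpha$ by an arbitrarily small amount in the uniform norm. In view of Lemma \ref{lem:stat}, we may thus assume that $\partial_x\psi$ and $\partial_{xx}\psi$ are integrable. By \eqref{HJ}, the negative part of $\partial_t\psi$ is then integrable. So is $\int_0^1\partial_t\psi\,dt$, and stationarity gives $\partial_t\psi\in L^1$. It follows that every term of \eqref{HJ} is integrable, and that $\E|\Delta_\zeta\psi|=O(|\zeta|)$ is $K$-integrable.

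Put $\theta_1=A^*\theta$, $\theta_2=A\theta$ and
$$\rho:=1+\e(\theta_1+\theta_2),\qquad J_\zeta:=\rho+\e\Delta_\zeta\theta_1.$$
Then $\E\rho=1$, and $\rho,J_\zeta\geq1/2$ for $\e\leq\e_0$. We claim that
\begin{equation}\label{flux}
\E[\rho\,\partial_t\psi]=\int\E[J_\zeta\,\Delta_\zeta\psi]\,K(d\zeta),\qquad\E[q_\alpha\partial_x\psi]=0.
\end{equation}
Suppose first that $\psi$ is bounded. The second identity follows from stationarity. In the first one, move the translations and the derivative off $\psi$. The right-hand side minus the left-hand side becomes $\e\,\E[\psi(A\theta_1-A^*\theta_2)]$, which vanishes because $AA^*=A^*A$. In general, apply this to $N\tanh(\psi/N)$ and let $N\to\infty$, using dominated convergence.

Multiply \eqref{HJ} by $\rho$ and take expectations. By \eqref{flux} and an integration by parts in $x$,
\begin{align*}
\E[\rho W_\alpha]\leq\Psi(\delta)&+\int\E\big[J_\zeta\Delta_\zeta\psi-\rho(e^{\Delta_\zeta\psi}-1)\big]K(d\zeta)\\
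&+\E\big[\big(D\partial_x\rho+q_\alpha(\rho-1)\big)\partial_x\psi-D\rho(\partial_x\psi)^2\big].
\end{align*}
The last expectation is at most $C'\e^2$ by Young's inequality, and it vanishes if $\psi$ does not depend on $x$. Maximising over the value of $\Delta_\zeta\psi$, we bound the bracket in the integral by
$$J_\zeta\log\frac{J_\zeta}\rho-J_\zeta+\rho=\frac{\e^2}2(\Delta_\zeta\theta_1)^2+O(\e^3).$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average} parts (ii) and (iii)]
We first show that \eqref{support} implies
\begin{equation}\label{strict}
\ol{W_\alpha}\leq\Psi(\beta),\qquad\text{with strict inequality unless $W_\alpha$ is constant.}
\end{equation}
The inequality follows from Lemma \ref{lem:key} with $\e=0$ and $\delta\downarrow\beta$. If $W_\alpha$ is not constant, choose an even mollifier $\eta$ on $\R^2$ such that $\tilde W=\eta*W_\alpha$ is not constant, and take $\theta=\eta*\tilde W$. Then
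$$\E\big[W_\alpha(A+A^*)\theta\big]=\E\big[\tilde W(A+A^*)\tilde W\big]=\int\E\big[(\Delta_\zeta\tilde W)^2\big]K(d\zeta).$$
This quantity is positive by ergodicity, and it increases as $\delta$ decreases. The other terms involving $\e$ in Lemma \ref{lem:key} are $O(\e^2)$, uniformly in $\delta$. Fixing a small $\e>0$ and letting $\delta\downarrow\beta$, we obtain \eqref{strict}.

To prove (ii), subtract $\Theta^+$ from $\gamma$. The new medium has speed $c_K$, so \eqref{equiv} and \eqref{strict} give $\ol{W^+}-\Theta^+\leq\Psi(0)=0$. The inequality is strict unless $W^+$ is constant, and in that case equality holds by (i).

To prove (iii), take $\alpha>0$ and $\beta$ as in \eqref{beta}, and write $w=w_*^+$. The inequality $\ol{W_\alpha}\leq\Psi(\beta)$ says precisely that
$$e^{-\alpha(x-wt)}\Big(1,\ \frac{\mu}{\nu+\sqrt{d\beta}}\,e^{-y\sqrt{\beta/d}}\Big)$$
is a supersolution of \eqref{lin} with the averaged coefficients. The speed of the averaged medium is therefore at most $w$. Suppose now that $w>c_K$ and that $W_\alpha$ is not constant, so that the inequality is strict. The expression \eqref{beta} is concave in $\alpha$ and positive at $\lambda$. Moving $\alpha$ slightly towards $\lambda$, we can assume that $\beta>0$. We can then decrease $w$ while keeping $\beta>0$ and $\ol{W_\alpha}<\Psi(\beta)$, which gives a slower supersolution.
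\end{proof}

\begin{remark}\label{rem:x}
Statement (ii) fails if $q$ is allowed to depend on $x$. Take $D,\mu,\nu,r$ constant and $\phi=e^{\psi(x)}$, with $\psi$ smooth, periodic and nonconstant. Let $\Phi(x,y)>0$ be the bounded periodic solution of the last two equations of \eqref{tilt} with $\alpha=\lambda$, $\delta=0$. Put $q=M\psi'$ and define $\gamma(x)$ so that the first equation holds with $h=0$. Then $\Theta^+\leq0$, whereas $\ol{W^+}=M\,\ol{(\psi')^2}+O(1)$ is positive for large $M$.
\end{remark}

\section{Weak fluctuations and long favourable spells}\label{sec:limits}

Here $\mu,\nu$ are constant and no coefficient depends on $x$. Write $W=W^+$ and let $m(s,t)$, for $t\geq s$, be the solution of
\begin{equation}\label{pin}
\partial_tm(s,t)=(W(t)-\mu)\,m(s,t)+\mu\int_s^tk(t-t')\,m(s,t')\,dt',\qquad m(s,s)=1.
\end{equation}
Set $m(t):=m(0,t)$. Integrating \eqref{tilt} in $x$ shows that $\int_\R p_0/Z_\lambda\,dx$ is a constant multiple of $m(t)$. By \eqref{equiv}, Lemma \ref{lem:upper} and Proposition \ref{pro:shape}, almost surely
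\begin{equation}\label{dich}
\limsup_{t\to+\infty}\frac{\log m(t)}t\leq0\quad\text{if }\Theta^+\leq0,\qquad\liminf_{t\to+\infty}\frac{\log m(t)}t>0\quad\text{if }\Theta^+>0.
\end{equation}
Applying this to $W-h$ for all constants $h$, we see that $\Theta^+$ is a functional $\Theta[W]$ of $W$ alone.

For $b\geq0$, let $G_b$ be the function $m(t)$ corresponding to $W\equiv-b$. Its Laplace transform is $1/(\Psi+b)$, and \eqref{pin} with $s=0$ can be rewritten as
\begin{equation}\label{Duhamel}
m(t)=G_b(t)+\int_0^tG_b(t-s)\,(W(s)+b)\,m(s)\,ds.
\end{equation}
The function $\Psi+b$ is positive on $(0,+\infty)$, analytic off $(-\infty,0]$, and preserves the upper half-plane. The reciprocal of such a function is a Stieltjes function \cite[Theorems 6.2 and 7.3]{SSV}, so $G_b$ is completely monotone. In particular $G_b$ decreases from $G_b(0)=1$, and $\int_0^\infty G_b=1/b$. Moreover $tG_0(t)\leq e/\Psi(1/t)$, whence $G_0(t)\leq Ct^{-1/2}$.

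\subsection{Weak fluctuations}

\begin{proof}[Proof of Theorem \ref{thm:limits} part (i)]
Take $W=\e\xi-\Theta[\e\xi]$, for which \eqref{support} holds with $(\alpha,\beta)=(\lambda,0)$. Let $j$ be smooth, even and compactly supported in $\R\setminus\{0\}$, with $0\leq j\leq1$. Let $\theta$ be obtained from $\xi$ by the Fourier multiplier $j(\omega)/|\Psi(i\omega)|^2$, that is, by convolution with a real Schwartz function. On functions of $t$, the operator $A$ has symbol $\Psi(\delta+i\omega)-\Psi(\delta)$. Also, $\frac12\int\E[(\Delta_\zeta\theta_1)^2]K(d\zeta)=\E[\theta_1A\theta_1]$ for $\theta_1=A^*\theta$. Letting $\delta\to0$ in Lemma \ref{lem:key}, we get
$$\Theta[\e\xi]\geq\e^2\int(2j-j^2)\,\re\frac1{\Psi(i\omega)}\,d\sigma(\omega)-C\e^3.$$
Divide by $\e^2$ and let $\e\to0$. Then let $j$ increase to $1$ on $\R\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits} part (ii)]
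We only use the two properties
\begin{gather}
\lim_{L\to\infty}\ \sup_{L'>L}\Big\|\int_L^{L'}G_0(s)\,\E[\xi(s)|\F_0]\,ds\Big\|_\infty=0,\label{M1}\\
\forall s\geq0,\qquad\lim_{L\to\infty}\Big\|\frac1L\int_0^L\E[\xi(t)\xi(t+s)|\F_0]\,dt-\E[\xi(0)\xi(s)]\Big\|_\infty=0.\label{M2}
\end{gather}
In the mixing case they follow from $G_0(s)\leq Cs^{-1/2}$ and $\varphi(s)\to0$. In the almost periodic case they hold even without conditioning: \eqref{M1} because $G_0$ decreases to $0$ and $\xi$ has a bounded primitive, and \eqref{M2} because the means converge uniformly. By \eqref{M1}, the numbers $\kappa_L:=\int_0^LG_0(s)\E[\xi(0)\xi(s)]\,ds$ have a finite limit $\kappa'$.

\medskip
Step 1. {\em If $h>\kappa'$, then $\Theta[\e\xi]\leq h\e^2$ for small $\e$.}\\
Take $W=\e\xi-h\e^2$. Then $|W|\leq C_1\e$ for some $C_1>0$, and $m(t)\leq e^{C_1\e t}$. For $T>0$ and any bounded process $Y$, define
$$\varpi(t):=e^{-2C_1\e(t-T)_+},\qquad\langle Y\rangle:=\int_0^\infty\varpi(t)\,\E[m(t)Y(t)]\,dt.$$
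We shall bound $\langle1\rangle$ independently of $T$. This makes $m$ almost surely integrable, so that $\Theta[W]\leq0$ by \eqref{dich}, as required.

By \eqref{mass}, $1+\int_0^tWm\geq0$. Integrating against $-\varpi'$, we find
\begin{equation}\label{ann1}
h\e^2\langle1\rangle\leq1+\e\langle\xi\rangle.
\end{equation}
Since $m(t)$ is $\F_t$-measurable, \eqref{Duhamel} gives, for any bounded stationary $Y$ with zero mean,
\begin{equation}\label{resolvent}
\langle Y\rangle=\langle(W+b)R_bY\rangle,\qquad R_bY(t):=\int_0^\infty G_b(s)\,\frac{\varpi(t+s)}{\varpi(t)}\,\E[Y(t+s)|\F_t]\,ds.
\end{equation}
The ratio $\varpi(t+s)/\varpi(t)$ is nonincreasing in $s$ and lies in $[e^{-2C_1\e s},1]$.

Fix $\eta\in(0,1)$. Choose $L$ such that $|\kappa_L-\kappa'|\leq\eta$ and the supremum in \eqref{M1} is at most $\eta$. In what follows, $C$ is independent of $\eta,\e,T$, and $C_\eta$ is independent of $\e,T$. By the monotonicity of the ratio, the part $s>L$ of $R_0\xi$ is at most $\eta$ in absolute value. In the remaining part, replacing the ratio by $1$ produces an error of at most $C_\eta\e$. Thus \eqref{resolvent} with $b=0$ yields
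\begin{equation}\label{ann2}
\langle\xi\rangle\leq\e\langle Y\rangle+\e(\kappa'+C\eta+C_\eta\e)\langle1\rangle,\qquad Y(t):=\xi(t)\int_0^LG_0(s)\xi(t+s)\,ds-\kappa_L.
\end{equation}
The process $Y$ has zero mean. By \eqref{M2} and dominated convergence,
$$\Big\|\int_0^s\E[Y(t)|\F_0]\,dt\Big\|_\infty\leq\eta s+C_\eta\qquad\text{for all }s\geq0.$$
We now use \eqref{resolvent} with $b=\e$. The weight in $R_\e$ decreases from $1$ and has integral at most $1/\e$. An integration by parts gives $|R_\e Y|\leq\eta/\e+C_\eta$, hence $\langle Y\rangle\leq(C\eta+C_\eta\e)\langle1\rangle$. Combining this with \eqref{ann1} and \eqref{ann2}, we obtain
$$\e^2\,(h-\kappa'-C\eta-C_\eta\e)\,\langle1\rangle\leq1.$$
Choosing first $\eta$ and then $\e$ small gives the desired bound.

\medskip
Step 2. {\em Identification of the constant.}\\
By part (i) and Step 1, $\kappa\leq\kappa'<\infty$. By Abel's theorem,
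$$\kappa'=\lim_{\delta\to0^+}\int_0^\infty e^{-\delta s}G_0(s)\,\E[\xi(0)\xi(s)]\,ds=\lim_{\delta\to0^+}\int\re\frac1{\Psi(\delta+i\omega)}\,d\sigma(\omega).$$
For $\re p\geq0$ we have $\re\Psi(p)\geq c\min(1,|p|^{1/2})$, so the last integrand is bounded by $C(1+|\omega|^{-1/2})$. This bound is $\sigma$-integrable. Indeed, $\sigma(\{0\})=0$ by ergodicity, $\kappa$ is finite, and $|\omega|^{1/2}\re(1/\Psi(i\omega))$ has a positive limit as $\omega\to0$. Dominated convergence gives $\kappa'=\kappa$.
\end{proof}

\subsection{Long favourable spells}

\begin{proof}[Proof of Theorem \ref{thm:limits} part (iii)]
By Theorem \ref{thm:average}(i), it is enough to show that $\Theta[W]>0$ whenever $W=\e\xi-h$ has $\esssup W=2\eta>0$. Call an interval favourable if $W\geq\eta$ on it. We use three properties of \eqref{pin}.

First, $m(s,t)\geq m(s,t')m(t',t)$ for $s\leq t'\leq t$, as one sees by discarding the memory of times before $t'$.

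Second, $m(s,t)\geq c(1+t-s)^{-3/2}$. Indeed, $m(s,t)\geq e^{-C(t-s)}$. For $t\geq s+2$, we keep only the contribution of $[s,s+1]$ to the memory term and integrate the equation over $[t-1,t]$.

Third, $m(s,s+L)\geq ce^{cL}$ if $[s,s+L]$ is favourable. To see this, take $s=0$ and choose $T$ with $\eta\int_1^TG_0\geq2$, which is possible because $\int_0^\infty G_0=\infty$. For $t\leq L$, formula \eqref{Duhamel} gives $m(t)\geq G_0(T)$ if $t\leq T$, and $m(t)\geq2\min_{[t-T,t-1]}m$ if $t\geq T$. By induction, $m(t)\geq G_0(T)2^{t/T-1}$.

Let $\pi_L>0$ be the probability that $[0,L]$ is favourable. By Birkhoff's theorem, with positive probability the favourable intervals among the $[jL,(j+1)L]$, $j\geq0$, have density at least $\pi_L$. On this event the $n$-th of them ends at a time $t_n\leq2nL/\pi_L$, for $n$ large. The three properties and the concavity of the logarithm give
$$\log m(t_n)\geq n\Big(cL-C-\frac32\log\big(1+2L/\pi_L\big)\Big).$$
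By hypothesis, the bracket is positive for a suitable large $L$. Then \eqref{dich} shows that $\Theta[W]>0$.
\end{proof}

\begin{remark}\label{rem:spells}
Let floods begin at the points of a Poisson process and have independent durations, which exceed $L$ with probability $e^{-\sqrt L}$. Let $\xi(t)$ be the flooded fraction of $[t-1,t]$, minus its mean. The covariance of $\xi$ decays faster than any power, so $\sigma$ has a bounded density and $\kappa<\infty$. On the other hand, a single flood covers $[-1,L]$ with probability at least $ce^{-\sqrt{L+2}}$. Part (iii) applies, and the shift of the threshold is of order $\e$ instead of $\e^2$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AS} K. S. Alexander, V. Sidoravicius, Pinning of polymers and interfaces by random potentials, {\em Ann. Appl. Probab.} 16 (2006), 636--669.

\bibitem{Aro} D. G. Aronson, Non-negative solutions of linear parabolic equations, {\em Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

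\bibitem{BN} H. Berestycki, G. Nadin, Spreading speeds for one-dimensional monostable reaction-diffusion equations, {\em J. Math. Phys.} 53 (2012), 115619.

\bibitem{BRR2} H. Berestycki, J.-M. Roquejoffre, L. Rossi, The influence of a line with fast diffusion on Fisher-KPP propagation, {\em J. Math. Biol.} 66 (2013), 743--766.

\bibitem{BRR3} H. Berestycki, J.-M. Roquejoffre, L. Rossi, Fisher-KPP propagation in the presence of a line: further effects, {\em Nonlinearity} 26 (2013), 2623--2640; arXiv:1303.1091.

\bibitem{BRR4} H. Berestycki, J.-M. Roquejoffre, L. Rossi, The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations, {\em Comm. Math. Phys.} 343 (2016), 207--232.

\bibitem{Ber} Q. Berger, Pinning model in random correlated environment: appearance of an infinite disorder regime, arXiv:1303.2990.

\bibitem{BL} Q. Berger, H. Lacoin, Sharp critical behavior for pinning model in random correlated environment, arXiv:1104.4969.

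\bibitem{BP} Q. Berger, J. Poisat, On the critical curves of the pinning and copolymer models in correlated Gaussian environment, arXiv:1404.5939.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, {\em Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{GF} J. G\"artner, M. I. Freidlin, The propagation of concentration waves in periodic and random media, {\em Dokl. Akad. Nauk SSSR} 249 (1979), 521--525.

\bibitem{Gia} G. Giacomin, {\em Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GMZ} T. Giletti, L. Monsaingeon, M. Zhou, A KPP road-field system with spatially periodic exchange terms, {\em Nonlinear Anal.} 128 (2015), 273--302.

\bibitem{HL} C. Henderson, K.-Y. Lam, A Hamilton-Jacobi approach to road-field reaction-diffusion models, arXiv:2407.15760.

\bibitem{HSV} V. Hutson, W. Shen, G. T. Vickers, Estimates for the principal spectrum point for certain time-dependent parabolic operators, {\em Proc. Amer. Math. Soc.} 129 (2001), 1669--1679.

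\bibitem{Kin} J. F. C. Kingman, Subadditive ergodic theory, {\em Ann. Probab.} 1 (1973), 883--909.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, {\em Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{NX} J. Nolen, J. Xin, Asymptotic spreading of KPP reactive fronts in incompressible space-time random flows, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 815--839.

\bibitem{Poi} J. Poisat, Ruelle-Perron-Frobenius operator approach to the annealed pinning model with Gaussian long-range correlated disorder, arXiv:1211.4816.

\bibitem{SSV} R. L. Schilling, R. Song, Z. Vondra\v cek, {\em Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{Zhang} M. Zhang, Spreading speeds and pulsating fronts for a field-road model in a spatially periodic habitat, arXiv:2205.05332.

\bibitem{ZZ} Y. P. Zhang, A. Zlato\v s, Homogenization for space-time-dependent KPP reaction-diffusion equations and G-equations, arXiv:2202.08254.

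\end{thebibliography}

\end{document}
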